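\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\langle c\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem*{thm}{\textsc{Main Theorem}}
\newtheorem*{cor}{Corollary}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}
\title[A criterion for the incompressibility of leaves]{A necessary and sufficient condition for the incompressibility of the leaves of a plane foliation germ}
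\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the separatrix curve of a non-dicritical germ of holomorphic foliation in $(\C^2,0)$. Mar\'{\i}n and Mattei proved, under generic hypotheses, that in suitable neighbourhoods the fundamental groups of the leaves inject into that of the complement of $S$. We determine all the germs with this property. It holds if and only if no saddle-node of the minimal reduction has, on the side of its strong separatrix, a component of the divisor carrying three or more singular points. When it holds, it holds in all thin Milnor tubes and all small round balls. When it fails, it fails in every neighbourhood of the origin. The criterion extends to dicritical germs.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $\F_\omega$ is a holomorphic foliation with an isolated singular point at the origin of $\C^2$. Except in Section \ref{s:dic} it is \textbf{non-dicritical}, so the union $S$ of its separatrices is a curve, which is non-empty by \cite{CS}. Let $f$ be a reduced equation of $S$. Let $\B$ be an open Milnor ball for $S$, small enough that $f$ and $\F_\omega$ are defined near $\overline{\B}$ and singular only at $0$. We write $\B_r$ for the ball of radius $r$ and $T_\eta:=\B\cap\{|f|<\eta\}$ for the \textbf{Milnor tubes}.

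For an open set $U\subset\B$, a leaf $L$ of the restriction of $\F_\omega$ to $U\setminus S$ is \textbf{incompressible} if $\pi_1(L)\to\pi_1(U\setminus S)$ is injective. The model case is the foliation $df=0$ in a thin tube, whose leaves are the fibres of Milnor's fibration \cite{Mi}. Mar\'{\i}n and Mattei \cite{MM1} showed that incompressibility persists for a generic class of foliations with no first integral. Our aim is to find exactly the foliations for which it persists.

Let $E$ be the minimal reduction of singularities of $\F_\omega$ \cite{Sei,MaMo}. Denote by $\F$ the transformed foliation, by $\E:=E^{-1}(0)$ the exceptional divisor and by $\D:=E^{-1}(S)$ the total divisor. The \textbf{valence} of a component of $\D$ is the number of singular points of $\F$ that it carries. A component of valence at least $3$ is called \textbf{branching}.

A singular point of $\F$ is a \textbf{saddle-node} if one of its eigenvalues vanishes. It then has a \textbf{strong separatrix}, tangent to the eigenspace of the non-zero eigenvalue, and a formal \textbf{weak separatrix}. We call the saddle-node convergent or divergent according as the latter converges or not. Every singular point of $\F$ other than a divergent saddle-node is a crossing point of $\D$. The \textbf{strong side} of a saddle-node $q$ is the connected component of $\D\setminus\{q\}$ that contains the punctured strong separatrix. For divergent $q$ it is the whole of $\D\setminus\{q\}$.

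\begin{thm}
For a non-dicritical germ $\F_\omega$ the following are equivalent.
\begin{enumerate}
\item No saddle-node of $\F$ has a branching component on its strong side.
\item There is an open neighbourhood $U\subset\B$ of $0$ such that all the leaves in $U\setminus S$ are incompressible.
\item There is $\eta>0$ such that, for every continuous plurisubharmonic function $\varphi$ on $T_\eta$ and every leaf $L$ of the restriction of $\F_\omega$ to $\{\varphi<0\}\setminus S$, the morphism $\pi_1(L)\to\pi_1(\B\setminus S)$ is injective.
\end{enumerate}
\end{thm}

Assertion (3) applies to all thin Milnor tubes and to all small balls and polydiscs. Condition (1) can be read off the reduction tree, and this has the following consequences.

\begin{cor}
Property (2) depends only on the formal class of $\F_\omega$, although the curve $S$ does not. If $\F_\omega$ is not reduced and is of second type, that is, no weak separatrix lies in $\E$, then (2) holds if and only if $\F$ has no saddle-node.
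\end{cor}

The theorem of \cite{MM1} gives (2) when $\F$ has no saddle-node and its singular points with real irrational ratio of eigenvalues are linearizable. Dicritical germs without saddle-nodes are treated in \cite{MM2}; see also the survey \cite{MMS}. The closest earlier work is that of Teyssier \cite{T}. He removed the linearizability hypothesis, and proved incompressibility for the \emph{strongly presentable} germs, those for which no strong separatrix of a saddle-node lies in $\E$. He also gave examples of compressible germs, some with divergent saddle-nodes and some with only convergent ones. These results leave undecided the general germ with a strong separatrix in $\E$, and the Main Theorem decides every such germ. In the works just quoted the neighbourhood $U$ is specially constructed; the passage to tubes and balls rests on the elementary Lemma \ref{max}. They also construct the transversals needed to define a monodromy, a question we do not address.

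Condition (1) is strictly weaker than strong presentability. The foliation with first integral $x(y^2-x^3)\exp(y^2/x^3)$ is reduced by the three blow-ups that resolve the cusp. In the chart $x=\xi\zeta^2$, $y=\xi\zeta^3$ the first integral becomes $\xi^3\zeta^8(1-\xi)e^{1/\xi}$. The only saddle-node is the origin of this chart, a crossing point of $\E$. Its strong side consists of the first exceptional curve $\xi=0$, which has valence $2$, and of the separatrix $x=0$. Hence the leaves are incompressible.

The decomposition into blocks and the notion of foliated connectedness come from \cite{MM1}. We use an asymptotic form of that notion, together with normal forms in amalgamated products, and so need no control of the roughness of the blocks. From \cite{T} we take the ``stability beams'' of a saddle-node, and the observation that its leaves contain paths which cannot be pushed into the strong boundary. Our fixed point lemma is in the spirit of \cite{N,BLL} and uses iterated commutators as in \cite{G}.

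Section \ref{s:notions} sets up blocks and small paths, and Section \ref{s:div} studies the divisor. In Section \ref{s:red} the Main Theorem is reduced to four statements. These are proved in Sections \ref{s:sing}, \ref{s:seif} and \ref{s:comp}. Section \ref{s:dic} deals with dicritical germs.

\section{Notions of foliated connectedness}\label{s:notions}

\subsection{A maximum principle}
The following argument is classical for foliations on Stein manifolds, compare \cite{I}.

\begin{lema}\label{max}
Let $V\subset\C^2$ be an open set with a regular holomorphic foliation by curves, let $\varphi$ be continuous and plurisubharmonic on $V$, and put $U=\{\varphi<0\}$. A loop in a leaf of $U$ that is null-homotopic in its leaf of $V$ is null-homotopic in its leaf of $U$.
\end{lema}

\begin{proof}
The leaf of $V$ is not compact, so its universal cover is a plane or a disc. There $\varphi$ is subharmonic. Each component of $\{\varphi<0\}$ contains the interior of each of its Jordan curves, and so is simply connected. The loop lifts to a loop in one of these components.
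\end{proof}

\subsection{Pieces, blocks and walls}\label{ss:blocks}
Fix a ball $\B'\supset\overline{\B}$ with the same properties as $\B$. We identify $\B'\setminus S$ with its preimage by $E$, and put
$$G:=\pi_1(\B'\setminus S)\cong\pi_1(\B\setminus S),\qquad F:=f\circ E.$$
We truncate the separatrices at a radius between those of $\B$ and $\B'$, so that $\D$ is compact.

By the normal forms of Poincar\'e and Dulac \cite{D,MaMo}, the singular points of $\F$ have disjoint charts of the following kinds, with $b=b(x,y)$ holomorphic.
\begin{enumerate}
\item[(N)] $x\,dy=\lambda y\,dx$ on the closed unit bidisc, with $\lambda>0$ irrational.
\item[(S)] $x\,dy=y(\lambda+xyb)\,dx$ on the closed unit bidisc. Either $\lambda\notin\R$ and $b=0$, or $\lambda<0$ and $|b|\le|\lambda|/2$.
\item[(SN)] $x^{k+1}dy=(y+xb)\,dx$ on $\{|x|\le3\rho,\ |y|\le1\}$, with $k\geq1$ and $|xb|\le1/10$. The strong separatrix is $x=0$. In the convergent case the weak one is $y=0$, the function $y$ divides $b$, and $|xb|\le|y|/10$.
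\end{enumerate}
The part of $\D$ in the unit bidisc, or in $\{|x|\le\rho,\ |y|\le1\}$ in case (SN), is a \textbf{singular piece}. Removing the interiors of the singular pieces from a component $D$ of $\D$ leaves a \textbf{regular piece} $D^\circ$. It is an annulus when $D$ is a separatrix. The pieces meet along \textbf{cut circles}.

Near each regular piece choose a smooth fibration in discs over it, transverse to $\F$ and given by the coordinate projections near the cut circles. Fix a small $\eta_1>0$. The \textbf{block} $\T(P)$ of a piece $P$ is the part of $\{|F|\le\eta_1\}$ in the corresponding bidisc if $P$ is singular, and over $P$ if $P$ is regular. For a union of pieces $A$, let $\T(A)$ be the union of their blocks, and put
$$\T^*(A):=\T(A)\setminus\D,\qquad G_A:=\pi_1(\T^*(A)).$$
The part $W_C$ of $\T^*(\D)$ over a cut circle $C$ is a \textbf{wall}. It is the product of a circle and a punctured disc, and $\F$ induces on it a foliation by real curves transverse to the discs.

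We use the following standard facts \cite{Mi,Mu}. The inclusion induces an isomorphism $G_\D\cong G$, and $T_\eta\setminus S\subset\T^*(\D)$ for small $\eta$. If a piece is an annulus or the singular piece of a crossing point, each of its walls carries the whole group $\Z^2$ of its block. A meridian of a component of $\D$ has infinite order in $G$, because $F$ winds around it a positive number of times.

The dual graph of $\D$ is a tree, so each cut circle $C$ divides $\D$ into two \textbf{halves}. A half \textbf{begins} with its piece adjacent to $C$.

\subsection{Small paths}
A \textbf{leaf path} is a piecewise smooth path in a leaf of $\B'\setminus S$. We write $\gamma\simeq\gamma'$ for homotopy in that leaf with fixed ends. The \textbf{height} of $\gamma$ is the maximum of $|F|$ on it. After a slight perturbation in its leaf, a path can be cut into finitely many subpaths, each lying in one block.

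The phrase ``every \textbf{small} path of one kind can be replaced by a small path of another kind'' has the following meaning. For each $\delta>0$ there is $\epsilon>0$ such that every path of the first kind of height at most $\epsilon$ can be replaced by one of the second kind of height at most $\delta$. Lengths play no role. Such a statement may therefore be applied to any number of subpaths at once, but only a bounded number of times in succession.

\begin{obs}\label{lift}
Paths of bounded length in a regular piece lift to the leaves from every point of small height, and the height is multiplied by at most a constant. Hence a deformation of the piece whose tracks have bounded length lifts along every small leaf path, however long that path is.
\end{obs}

\begin{defin}
Let $A$ be a connected union of pieces and $C$ a cut circle in its boundary. We say that $A$ \textbf{retracts onto} $C$ if:
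\begin{enumerate}
\item[(R1)] every small leaf path in $\T^*(A)$ with ends in $W_C$ is $\simeq$ to a small leaf path in $W_C$;
\item[(R2)] every small leaf loop in $\T^*(A)$ that is trivial in $G$ is, in its leaf, either null-homotopic or freely homotopic to a small loop in $W_C$.
\end{enumerate}
A half $A$ bounded by $C$ is \textbf{adaptable} if:
\begin{enumerate}
\item[(A1)] the conclusion of (R1) holds for those paths that are homotopic in $\B'\setminus S$, with fixed ends, to a path in $W_C$;
\item[(A2)] every small leaf loop in $\T^*(A)$ that is trivial in $G$ is null-homotopic in its leaf.
\end{enumerate}
\end{defin}

Property (A1) is the asymptotic form of the foliated $1$-connectedness of \cite{MM1}. By Remark \ref{lift}, an annular piece retracts onto each of its cut circles. Over a regular piece that is a disc the small leaves are discs, so this piece too retracts onto its boundary.

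\section{Decomposition of the divisor}\label{s:div}

\subsection{Chains}
A half is a \textbf{chain} if it contains no piece $D^\circ$ with $D$ branching. Its pieces are then linearly ordered. The last one is the annulus of a separatrix, a disc, or the piece of a divergent saddle-node. In the first case the chain is \textbf{open}. A chain that ends with a disc and contains no saddle-node is a \textbf{dead branch}.

A half bounded by $C$ is \textbf{tame} if the strong side of each of its saddle-nodes contains neither $C$ nor a branching component. These saddle-nodes are then convergent, with weak separatrix on the side of $C$. A half contained in a tame half is tame.

\begin{lema}\label{minus1}
A component $D$ of $\E$ with $D^2=-1$ is either branching or the weak separatrix of a saddle-node.
\end{lema}

\begin{proof}
The curve $D$ comes from blowing up a non-reduced singular point, of multiplicity $\nu\geq1$, and no point of $D$ is blown up afterwards. Suppose $D$ is not a weak separatrix. Then the $\nu+1$ roots of the tangent cone are simple, and $D$ has valence $\nu+1$. If $\nu=1$, the linear part has two distinct eigenvalues. Their ratio lies in $\Q_{>0}$ because the point was not reduced, so we may call them $0<\lambda_1<\lambda_2$. One singular point on $D$ then has ratio $(\lambda_2-\lambda_1)/\lambda_1\in\Q_{>0}$ and is not reduced, which is absurd.
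\end{proof}

\begin{lema}\label{strong}
Leave a saddle-node along its strong separatrix, and follow $\D$ as long as the components met lie in $\E$ and have valence at most $2$. All these components have valence exactly $2$, so the route ends on a branching component or on a separatrix. Each singular point crossed is either of type (S) with $\lambda\in\Q_{<0}$, or a saddle-node entered along its weak separatrix.
\end{lema}

\begin{proof}
Let $D_1,D_2,\ldots$ be these components and $D_j^2=-e_j$. The rational numbers $\delta_1=e_1$, $\delta_j=e_j-1/\delta_{j-1}$ are positive, because the intersection form of $\E$ is negative definite. Recall from \cite{CS} that the Camacho--Sad indices along $D_j$ add up to $-e_j$, that a strong separatrix has index $0$, and that the two indices at a non-degenerate point are mutually inverse.

Thus $D_1$ carries a second singular point, of index $-\delta_1$. If this point is non-degenerate, $D_2$ has index $-1/\delta_1$ there, and so carries a second singular point, of index $-\delta_2$. We continue in this way. If a saddle-node is met, the index on entering is non-zero. It is therefore entered along its weak separatrix, and we start again from it.
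\end{proof}

In particular a tame chain is either open or a dead branch. The next lemma is well known, see \cite[\S4.1 of the arXiv version]{MM1}.

\begin{lema}\label{dead}
Let $A$ be a dead branch bounded by $C$. There is $p\geq1$ such that the small leaves of $W_C$ are circles covering $C$ exactly $p$ times. Each of them bounds a disc in its leaf, and its class generates the kernel of the surjection $\pi_1(W_C)\to G_A$. If $A$ begins with a singular piece then $p\geq2$, with equality only if $A$ has a single regular piece, lying on a curve of self-intersection $-2$.
\end{lema}

\begin{proof}
The first assertions hold with $p=1$ for the final disc. They pass across an annulus. They also pass across a singular piece: its holonomy is periodic, so it is linearizable with a monomial first integral \cite{MaMo}, and its small leaves are annuli joining the two walls.

Suppose $A$ begins with a singular piece, and let $-e_1,\dots,-e_m$ be the successive self-intersections of the curves beyond it. By the index formula, the component containing $C$ has index $-1/[e_1,\ldots,e_m]$ at this point, where $[e_1,\ldots,e_m]=e_1-1/(e_2-\cdots)$. So the order $p$ of its holonomy is the numerator of this continued fraction. All $e_j\geq2$ by Lemma \ref{minus1}. Hence $p\geq m+1$, and $p=e_1$ if $m=1$.
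\end{proof}

\subsection{Fundamental groups of the halves}\label{ss:groups}
Choose a separatrix as the \textbf{root}. A half is \textbf{outgoing} if it does not contain the annulus of the root.

Let $A$ be a half bounded by $C$ that begins with a regular piece $D^\circ$. Let $C_1,\dots,C_d$, $d\geq1$, be the other cut circles of $D^\circ$, and $A_1,\dots,A_d$ the halves beyond them. Join a point $o\in C$ to the $C_i$ by arcs $\sigma_i$, disjoint except at $o$, so that the loops $\ell_i=\sigma_iC_i\sigma_i^{-1}$ satisfy $C\sim\ell_1\cdots\ell_d$ in $D^\circ$.

The group of $\T^*(D^\circ)$ is the direct product of the free group on lifts $a_1,\dots,a_d$ of the $\ell_i$ and of the group generated by the meridian $c$ of $D$. By Van Kampen's theorem,
\begin{equation}\label{amalgam}
G_A=G_{A_1}*_{\cc}\cdots*_{\cc}G_{A_d}.
\end{equation}
The group of $W_{C_i}$ is generated by $c$ and $a_i$, and that of $W_C$ by $c$ and $a_1\cdots a_d$.

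We use the normal form theorem \cite[I.1]{Se} in the following form. Call a product $g_1\cdots g_m$, $m\geq1$, \textbf{reduced} if $g_j\in G_{A_{i_j}}\setminus\cc$ and $i_j\ne i_{j+1}$. Such a product does not lie in $\cc$. Its value determines $m$, the indices $i_j$ and the double cosets $\cc g_j\cc$.

\begin{lema}\label{groups}
Let $A$ be an outgoing half bounded by $C$.
\begin{enumerate}[(i)]
\item The morphism $G_A\to G$ is injective.
\item If $A$ contains the annulus of a separatrix, or if $A$ is tame and is not a dead branch, then $\pi_1(W_C)\to G_A$ is injective.
\end{enumerate}
\end{lema}

\begin{proof}
Removing from $\D$ the annulus of the root does not change the group. Neither does removing from a half an initial crossing piece. The factors of \eqref{amalgam} inject. This proves (i), by induction from the root.

We prove (ii) by induction on the number of pieces. It is clear for the annulus of a separatrix, and it passes across annuli and crossing pieces. Suppose $A$ begins with $D^\circ$ and $d\geq2$. We must show that $(a_1\cdots a_d)^n\notin\cc$ for $n\ne0$.

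If $A$ is tame, no $a_i$ lies in $\cc$, by induction and Lemma \ref{dead}. So the product is reduced. If some $A_j$ contains the annulus of a separatrix, then no non-zero power of $a_j$ lies in $\cc$. Discard the $a_i$ that lie in $\cc$, which is allowed because $c$ commutes with all the $a_i$. What remains is $a_j^n$ or a reduced product.
\end{proof}

\section{Reduction of the proof of the main theorem}\label{s:red}

\subsection{Four statements}
The first two are proved in Section \ref{s:sing}, the third in Section \ref{s:seif} and the last in Section \ref{s:comp}.

\begin{prop}\label{chain}
A tame chain retracts onto the cut circle that bounds it.
\end{prop}

\begin{prop}\label{div}
A leaf loop in the block of a divergent saddle-node that is trivial in $G$ is null-homotopic in its leaf.
\end{prop}

\begin{teo}[assembly]\label{assembly}
Every tame outgoing half is adaptable.
\end{teo}

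\begin{teo}[compression]\label{compression}
Suppose some saddle-node has a branching component on its strong side. Then for every small $r>0$ some leaf $L$ of $\B_r\setminus S$ contains a loop that is trivial in $G$ but not in $\pi_1(L)$.
\end{teo}

\subsection{Proof of the Main Theorem and of its corollary}
Clearly (3) implies (2). Suppose (1) fails, and let $U$ be a neighbourhood of $0$. Take $\B_r\subset U$ and a loop given by Theorem \ref{compression}. Since $\pi_1(\B_r\setminus S)\cong G$, the loop is null-homotopic in $U\setminus S$. By Lemma \ref{max} it is not null-homotopic in its leaf of $U\setminus S$. So (2) implies (1).

Now assume (1). We claim that \emph{every small leaf loop $\gamma$ in $\T^*(\D)$ that is trivial in $G$ is null-homotopic in its leaf.} We shall choose a cut circle $C$ such that the half $A_0$ containing the root is a tame chain. Let $A$ be the other half. By Proposition \ref{chain} we may then assume that $\gamma$ lies in $\T^*(A)$.

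If there is a branching component, let $D$ be the first one met from the root, and $C$ its cut circle facing the root. By (1), both halves are tame, and Theorem \ref{assembly} applies to $A$.

Otherwise $\D$ is a string of pieces going from the annulus of the root to a last piece $P$.
\begin{itemize}
\item Suppose $P$ is the annulus of a separatrix. By Lemma \ref{strong}, no two saddle-nodes lie on the strong side of each other. So some cut circle $C$ has two tame halves, and Theorem \ref{assembly} applies to $A$.
\item Suppose $P$ is a disc or the piece of a divergent saddle-node, and take $A=P$. The other half is tame by Lemma \ref{strong}. Over a disc the small leaves are discs, and in the divergent case Proposition \ref{div} applies.
\end{itemize}
This proves the claim.

Choose $\eta$ so that the claim holds for all loops in $T_\eta\setminus S$. A loop in a leaf of $\{\varphi<0\}\setminus S$ that is trivial in $G$ is then null-homotopic in its leaf of $\B'\setminus S$. The tube $T_\eta$ is a sublevel set of a continuous plurisubharmonic function on $\B'$. Applying Lemma \ref{max} first to this function and then to $\varphi$ gives (3).

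As for the corollary, condition (1) involves only $\E$, the singular points on it, and the tangent directions of the strong separatrices. These data are formal invariants. If $\F_\omega$ is of second type and not reduced, the strong side of any saddle-node contains all the components of $\E$. The last one created is branching, by Lemma \ref{minus1}. \qed

\section{Blocks attached to a singularity}\label{s:sing}

\subsection{Non-degenerate points}

\begin{lema}\label{nondeg}
A piece of type (N) or (S) retracts onto each of its two cut circles.
\end{lema}

\begin{proof}
In case (N), a leaf of the bidisc minus the axes is a half-plane, parametrized injectively by $\log x$. If it meets a given wall, it does so along its boundary line, on which $|x|$ and $|y|$ are constant. This gives (R1), and every loop is null-homotopic.

In case (S), let $X=x\partial_x+y(\lambda+xyb)\partial_y$. There are $v\in\C$ and $\kappa>0$ such that, along the real flow of $vX$, $\log|x|$ increases at speed $1$ and $\log|y|$ decreases at a speed between $\kappa$ and $1/\kappa$. Indeed, take $v=1$ if $\lambda<0$, and otherwise solve $\re v=1$, $\re(v\lambda)=-1$.

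This flow carries $(x,y)$, in a time depending continuously on the point, to a point of $\{|x|=1\}$ whose ordinate has modulus at most $|x|^\kappa|y|$. The reverse flow carries it to a point of $\{|y|=1\}$ whose abscissa has modulus at most $|x||y|^\kappa$. Both bounds tend to $0$ with the height of $(x,y)$. These two retractions along the leaves give (R1) and (R2).
\end{proof}

\subsection{Saddle-nodes}
In a chart (SN) put $t=1/(kx^k)$ and $R=1/(k\rho^k)$. Along the leaves,
\begin{equation}\label{sn}
dy=-(y+xb)\,dt.
\end{equation}
The $k$ rays on which $t<0$ are the \textbf{saddle rays}. They cut $\{0<|x|\le\rho\}$ into closed sectors. Each sector is a copy of $\mathcal V=\{|t|\geq R,\ |\arg t|\le\pi\}$, with its two edges kept distinct.

Call a path in $\{|t|\geq R/3\}$ \textbf{descending} if its velocity has argument in $[-\pi/4,\pi/4]$. These are the stability beams of \cite{T}. By \eqref{sn}, along a descending path $|y|$ strictly decreases whenever $|y|=1$. So the path lifts to the leaves from every point with $|y|\le1$, and the lift stays in $\{|y|\le1\}$. In the convergent case $\log|y|$ decreases by at least half the length of the path.

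\begin{lema}\label{sector}
Let $\gamma$ be a leaf path in $\{|y|\le1\}\setminus\D$ lying over $\mathcal V$. If its projection to $\mathcal V$ is closed, then $\gamma$ is closed and null-homotopic in its leaf.
\end{lema}

\begin{proof}
For $t\in\mathcal V$ consider the half-line $t+s(1+i\arg(t)/\pi)$, $s\geq0$. It is descending and stays in $\{|t|\geq R/3\}$. Indeed, if $|\arg t|\le\pi/2$ the modulus increases along it. Otherwise its slope has absolute value in $[1/2,1]$, and its distance to $0$ is at least $|t|/(2\sqrt2)$.

Follow these half-lines up to a large time $s_0$, and then go straight to a fixed, much larger, real point $t_\infty$. For $t$ in the projection of $\gamma$ this gives a continuous family of descending paths from $t$ to $t_\infty$. Lift them from the points of $\gamma$. Their ends form a leaf path in the transversal $\{t=t_\infty\}$, so they all coincide. The two ends of $\gamma$ are thus joined to the same point by lifts of the same path, and hence are equal. The family of lifts is a contraction of $\gamma$.
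\end{proof}

\begin{lema}\label{conv}
The piece of a convergent saddle-node retracts onto the cut circle $C$ of its weak separatrix.
\end{lema}

\begin{proof}
Let $(x,y)$ be a point of the block over a saddle ray. Moving $x$ outwards along the ray is a descending motion. It reaches $\{|x|=\rho\}$ at an ordinate of modulus at most $|y|e^{-(|t|-R)/2}$, and this bound tends to $0$ with the height of $(x,y)$.

Let $\gamma$ be a small leaf path with ends in $W_C$. At each point where it crosses a saddle ray, insert this radial path followed by its inverse. Then $\gamma$ becomes a product of paths, each lying over one sector and joining two points of $W_C$ of small height. For such a path, consider the arc of $\{|t|=R\}$ in $\mathcal V$ that has the same ends as its projection. This arc has bounded length, so it lifts from the first end to a small path in $W_C$. By Lemma \ref{sector} the two leaf paths have the same ends and are homotopic. This proves (R1).

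A loop that meets no saddle ray is null-homotopic by Lemma \ref{sector}. Any other loop can be based in $W_C$ by means of a radial path, and then (R1) applies. This proves (R2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
The group of the block is generated by the meridian of $x=0$, which has infinite order in $G$. So $\log x$ is single-valued along the loop. The half-plane of $\log x$ is tiled by a sequence of copies of $\mathcal V$, and we argue by induction on the number of copies needed to cover the projection of the loop. If one suffices, Lemma \ref{sector} applies.

Otherwise consider the last copy. The subpaths over it have both ends over the edge that it shares with the preceding copy. The segment of this edge between two such ends is descending in one of its two directions, so it lifts in $\{|y|\le1\}$ from the corresponding end. By Lemma \ref{sector} we may replace the subpath by this lift. Doing so for all these subpaths removes the last copy.
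\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
By the preceding lemmas and the end of Section \ref{s:notions}, each piece of a tame chain retracts onto its cut circle nearest to $C$. Starting from the last piece, push the subpaths lying in each block into the wall that it shares with the preceding block. For a loop contained in a single block use (R2). The number of successive steps is at most the number of pieces.
\end{proof}

\section{Blocks of Seifert type and assembly}\label{s:seif}

We prove Theorem \ref{assembly} by induction on the number of pieces of the tame outgoing half $A$, bounded by $C$. By Lemma \ref{groups}(i) we regard the groups of all outgoing halves as subgroups of $G$.

\subsection{Chains and crossing pieces}
Suppose $A$ is a chain. Proposition \ref{chain} gives (A1), and reduces (A2) to the case of a small loop in $W_C$. In its leaf of $W_C$, such a loop is homotopic to a lift of $C^n$ for some $n$. If $A$ is open then $n=0$, by Lemma \ref{groups}. If $A$ is a dead branch, the loop is null-homotopic in its leaf by Lemma \ref{dead}.

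Suppose next that $A$ is not a chain, and begins with an annulus or a singular piece $P$. Let $A'$ be the half beyond $P$, bounded by $C'$. Since $A$ is tame and $A'$ contains a branching component, $P$ is not the piece of a saddle-node. So $P$ retracts onto both $C$ and $C'$. The retraction onto $C'$ reduces (A2) for $A$ to (A2) for $A'$.

Let $\gamma$ be as in (A1). If it leaves $\T(P)$, let $\gamma'$ be its part between its first and last points in $W_{C'}$. Retracting $P$ onto $C'$, we may assume that $\gamma'$ lies in $\T^*(A')$. In $\B'\setminus S$ the path $\gamma'$ is homotopic to a path in $\T^*(P)$, and therefore to a path in $W_{C'}$. By (A1) for $A'$ we may assume that it lies in $W_{C'}$. Now $\gamma$ lies in $\T^*(P)$, and we retract $P$ onto $C$.

\subsection{Branching pieces}
It remains to treat the case where $A$ begins with $D^\circ$ and $d\geq2$, in the notation of \S\ref{ss:groups}. Let $\Sigma$ be the punctured fibre over $o$. Join each point of $\Sigma$ to a base point by a path in $\Sigma$. Every path with ends in $\Sigma$ then has a class in $G$, and these classes multiply.

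An \textbf{$i$-syllable} is a leaf path made of a lift of $\sigma_i$, a path in $\T^*(A_i)$, and a lift of $\sigma_i^{-1}$. Its class lies in $G_{A_i}$. Recall that $a_i\notin\cc$, by Lemmas \ref{dead} and \ref{groups}.

\medskip\noindent\textbf{Step 1: peripheral syllables.}
\emph{A small $i$-syllable whose class lies in $a_i^e\cc$, with $e\in\{-1,0,1\}$, is $\simeq$ to the lift of $\ell_i^e$ with the same origin.}

Indeed, by (A1) for $A_i$ it is $\simeq$ to a small lift of $\ell_i^n$ for some $n$, and then $a_i^{n-e}\in\cc$. If $A_i$ is not a dead branch, Lemma \ref{groups} gives $n=e$. If it is one, Lemma \ref{dead} shows that $p$ divides $n-e$, and that the lift of $\ell_i^{n-e}$ is closed and null-homotopic in its leaf.

\medskip\noindent\textbf{Step 2: reduced form.}
\emph{A small leaf path in $\T^*(A)$ with ends in $\Sigma$ is $\simeq$ either to a constant path, or to a product of small syllables whose classes form a reduced product.}

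The piece $D^\circ$ retracts by deformation onto the graph $\bigcup_i(\sigma_i\cup C_i)$. By Remark \ref{lift}, the path is $\simeq$ to a product of small syllables. Merge consecutive syllables with the same index. If a syllable has its class in $\cc$, then by Step 1 it is closed and null-homotopic in its leaf, and we delete it. Repeat as long as possible. Neither merging nor deleting increases the height, so these operations may be repeated any number of times.

\medskip\noindent\textbf{Step 3: conclusion.}
Let $\gamma$ be a loop as in (A2). If it lies in some $\T^*(A_i)$, the induction hypothesis applies. Otherwise we base it in $\Sigma$, using the lift of a path of bounded length, and apply Step 2. A reduced product is non-trivial, so $\gamma$ is $\simeq$ to a constant path.

Let $\gamma$ be a path as in (A1). Extending it by lifts of arcs of $C$, we may assume that its ends lie in $\Sigma$. Its class is then $(a_1\cdots a_d)^nc^l$ for some $n$ and $l$. If $n=0$, Step 2 shows that $\gamma$ is $\simeq$ to a constant path.

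Otherwise, reversing $\gamma$ if necessary, assume $n>0$. The product $(a_1\cdots a_d)^n$ is reduced. By the normal form theorem, the reduced form of $\gamma$ has $nd$ syllables, with indices $1,\dots,d$ repeated $n$ times, and each $i$-syllable has its class in $\cc a_i\cc=a_i\cc$. By Step 1 we may replace each $i$-syllable by a lift of $\ell_i$. Thus $\gamma$ is $\simeq$ to a product of $n$ lifts of $\ell_1\cdots\ell_d$, each starting at a point of small height. By Remark \ref{lift}, each of them is $\simeq$ to a small lift of $C$. This proves (A1), and Theorem \ref{assembly}. \qed

\section{Construction of compressible leaves}\label{s:comp}

We now prove Theorem \ref{compression}. By Lemma \ref{strong}, the route along the strong side of the given saddle-node reaches a branching component $D$. Let $q$ be the last saddle-node on this route. Either $q\in D$ and $D$ is its strong separatrix, or $q$ is joined to $D$ through points of type (S) with $\lambda\in\Q_{<0}$.

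Let $C_1,\dots,C_v$, $v\geq3$, be the cut circles of $D^\circ$. Let $A_1,\dots,A_v$ be the halves beyond them, numbered so that $q\in A_1$. The index of $D$ at the singular point enclosed by $C_1$ is rational. Hence the multiplier of the holonomy of $C_1$ is a root of unity.

Fix $r$ so small that $E^{-1}(\overline{\B}_r)$ lies in $\T(\D)\cap\{|F|<\eta_1\}$ and misses the blocks of the annuli of the separatrices. In $\B_r\setminus S$ the walls are then closed hypersurfaces transverse to the leaves.

\subsection{An orbifold group}
If $A_i$ is a dead branch, let $p_i\geq2$ be the integer of Lemma \ref{dead}. Otherwise put $p_i=\infty$; in particular $p_1=\infty$. Let $\Pi$ be the quotient of $\pi_1(D^\circ)$, based on $C_1$, by the relations $C_i^{p_i}=1$ for finite $p_i$. Let $a\in\Pi$ be the class of $C_1$.

At most one $p_i$ equals $2$. Otherwise two disjoint curves of self-intersection $-2$ would meet $D$ and no other component of $\E$. Their sum would have even intersection with every component, whereas the intersection form of $\E$ is unimodular.

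Therefore $2-\sum_i(1-1/p_i)<0$. So $\Pi$ is a Fuchsian group of finite covolume, and $a$ is parabolic. The commutator subgroup of $\Pi$ is normal and non-trivial, so it fixes no point of the circle at infinity. Choose a loop $\beta$ in the commutator subgroup of $\pi_1(D^\circ)$ whose image in $\Pi$ moves the fixed point of $a$. Then:
\begin{itemize}
\item the holonomy $\phi$ of $\beta$ is tangent to the identity;
\item $\beta\notin\langle a\rangle$ in $\Pi$;
\item for all large $N$, the elements $a^N$ and $\beta a^N\beta^{-1}$ freely generate a subgroup of $\Pi$, by the ping-pong lemma.
\end{itemize}

\begin{lema}\label{disc}
Let $\Delta$ be a closed disc embedded in a leaf of $\B_r\setminus S$. Suppose that $\partial\Delta\subset W_{C_i}$ and that a collar of $\partial\Delta$ lies in $\T(A_i)$. Then $A_i$ is a dead branch, and the degree of $\partial\Delta$ over $C_i$ is a multiple of $p_i$.
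\end{lema}

\begin{proof}
Say that $\Delta$ \emph{visits} a piece $P$ if it meets the interior of $\T(P)$. Let $M$ be a component of $\Delta\cap\T(P)$ meeting this interior. It is a compact surface bounded by closed leaves of the walls of $P$.

We claim that $M$ meets every wall of $P$. If $P$ is regular, $M$ is a covering of $P$. If $P$ is a crossing piece, $\log|x|$ and $\log|y|$ are non-constant harmonic functions on $M$. The minimum of each is attained on the boundary, and not on the wall where that function is maximal. The piece of a divergent saddle-node has only one wall. This proves the claim.

The wall $\{|y|=1\}$ of a saddle-node has no closed leaf, since by \eqref{sn} $\im t$ is strictly monotone along its leaves. So $\Delta$ visits no saddle-node. By the choice of $r$, it visits no annulus of a separatrix.

Every boundary circle of $M$ other than $\partial\Delta$ is interior to $\Delta$, so $\Delta$ also visits the piece on the other side of that circle. It follows that $\Delta$ visits all the pieces of $A_i$. If it left $\T(A_i)$ it would visit all the pieces of $\D$, which is impossible.

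Hence $\Delta\subset\T^*(A_i)$, and $A_i$ contains no saddle-node and no separatrix. In particular $A_i$ is tame and outgoing. The circle $\partial\Delta$ has non-zero degree over $C_i$ and is trivial in $G_{A_i}$. We conclude by Lemmas \ref{groups}(ii) and \ref{dead}.
\end{proof}

\begin{lema}\label{proj}
Let $L$ be a leaf of $\B_r\setminus S$. If a loop in $L\cap\T(D^\circ)$ is null-homotopic in $L$, its projection to $D^\circ$ is trivial in $\Pi$.
\end{lema}

\begin{proof}
Let $L_0$ be the component of $L\cap\T(D^\circ)$ containing the loop. Let $L_1$ be the union of $L_0$ and of those components of $\overline{L\setminus L_0}$ that are closed discs. By Lemma \ref{disc}, the morphism $\pi_1(L_0)\to\Pi$ factors through $\pi_1(L_1)$.

It remains to see that $\pi_1(L_1)\to\pi_1(L)$ is injective. This is clear if $L_1$ is a closed disc. Otherwise each boundary curve of $L_1$ is a line or a circle whose group injects on both sides, because a boundary circle of a connected surface is $\pi_1$-injective unless the surface is a closed disc. Van Kampen's theorem then applies.
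\end{proof}

\subsection{Fixed points of maps close to the identity}
Fix $\delta>0$. Write $\xi=\re z$ and $H(\delta',R)=\{\xi>R,\ |\im z|<\delta'\}$. For $\alpha>0$, let $\G_\alpha$ be the set of germs at $\xi=+\infty$ of maps $g$ with the following property: for each $\delta'<\delta$, the map $g$ is holomorphic on some $H(\delta',R)$ and satisfies $g(z)-z=O(e^{-\alpha\xi})$ there.

By Cauchy's estimates $\G_\alpha$ is a group. Writing $\epsilon_g(z)=g(z)-z$, we have
\begin{equation}\label{comm}
g(h(z))-h(g(z))=\big[\epsilon_g(h(z))-\epsilon_g(z)\big]-\big[\epsilon_h(g(z))-\epsilon_h(z)\big].
\end{equation}
It follows that $[\G_\alpha,\G_{\alpha'}]\subset\G_{\alpha+\alpha'}$. Let $\mathbb F$ be the free group on two letters.

\begin{lema}\label{fixed}
Let $\tau_1,\tau_2\in\G_\alpha$. For every $R$ there are a non-trivial word $w\in[\mathbb F,\mathbb F]$ and a point $z$ with the following property. The successive images of $z$ by the letters of $w(\tau_1,\tau_2)$ are defined and lie in $H(7\delta/8,R)$, and the last of them is $z$.
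\end{lema}

\begin{proof}
Put $K=8/\delta$, and let $M$ be a large constant, depending only on $\delta$, to be fixed below. Choose two non-commuting words $g,h$ in a term of the lower central series of $\mathbb F$, so deep that the corresponding maps lie in $\G_{K+M}$. We denote the words and the maps by the same letters. Put $g_*=(hg)^{-1}gh$, $\epsilon=\epsilon_g$ and $\epsilon_*=\epsilon_{g_*}$.

If $g$ or $g_*$ has fixed points in $H(3\delta/4,R')$ for every $R'$, we are done. So assume that $0<|\epsilon|<1$ and $0<|\epsilon_*|<1$ on some $H(3\delta/4,R')$.

\medskip\noindent\textbf{Step 1: estimates.}
The function $m=-\log|\epsilon|$ is positive and harmonic. Harnack's inequality on discs of radius $\delta/4$ gives $|\nabla m|\le Km$ on $H(\delta/2,R'+\delta)$. Hence $m$ and $|\epsilon'/\epsilon|=|\nabla m|$ are $O(e^{K\xi})$ there. The same holds for $\epsilon_*$. Consequently, for $|\im z|\le\delta/4$ and $z'-z=O(e^{-(K+M)\xi})$,
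\begin{equation}\label{slow}
\epsilon(z')=\epsilon(z)\big(1+O(e^{-M\xi})\big),\qquad
\epsilon_*(z')=\epsilon_*(z)\big(1+O(e^{-M\xi})\big).
\end{equation}
So the first bracket in \eqref{comm} is $O(|\epsilon(z)|e^{-M\xi})$. The second satisfies the same bound, by Cauchy's estimate for $\epsilon_h'$. As $(hg)^{-1}$ has bounded derivative, we get $\epsilon_*/\epsilon=O(e^{-M\xi})$. A holomorphic determination $\psi$ of $\log(\epsilon/\epsilon_*)$ therefore satisfies
$$\re\psi\geq M\xi-O(1)\qquad\text{for }|\im z|\le\delta/4.$$

\medskip\noindent\textbf{Step 2: choice of an exponent.}
By this inequality there are arbitrarily large real points at which $|\psi'|\geq M/2$. Apply Bloch's theorem on the disc of radius $\delta/4$ about such a point. If $M$ was chosen large enough, $\psi$ maps a subdomain of this disc biholomorphically onto a disc of radius $10$. The centre of the latter has large real part, so it is within distance $5$ of $\log n+2\pi il$ for some integers $n\geq1$ and $l$.

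Thus $\zeta=\psi-\log n-2\pi il$ maps some closed topological disc $\Omega$, as far to the right as we wish, biholomorphically onto $\{|\zeta|\le1\}$. On $\Omega$ we have $\epsilon=n\epsilon_*e^\zeta$.

\medskip\noindent\textbf{Step 3: the fixed point.}
On $\Omega$ we have $n|\epsilon_*|\le e|\epsilon|=O(e^{-(K+M)\xi})$. By induction on $j\le n$ and by \eqref{slow}, we obtain $|g_*^j(z)-z|\le2j|\epsilon_*(z)|$ and $\epsilon_*(g_*^j(z))=\epsilon_*(z)(1+o(1))$, uniformly in $j$. Summing,
$$g_*^n(z)-g(z)=n\epsilon_*(z)\big(1-e^\zeta+o(1)\big).$$
By Rouch\'e's theorem this function vanishes at some $z\in\Omega$. Take $w=g^{-1}g_*^n$. All the intermediate images of $z$ are at distance $o(1)$ from $z$. Finally $w\neq1$, because $g$ and $h$ freely generate a subgroup of $\mathbb F$, in which $w$ has exponent sum $-1$ in $g$.
\end{proof}

\subsection{A return map}
Put $W=W_{C_1}$. Let $\Sigma\subset W$ be the punctured fibre over the base point, and $c$ the meridian of $D$. In the chart of the adjacent singular piece, $\Sigma$ is a coordinate transversal, with coordinate $u$.

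We use $z=-\log u$, translated by an imaginary constant, as a coordinate on a sector of $\Sigma$. The sector thus becomes a half-strip $H(\delta,R)$ with $\delta<\pi$. Since it is contractible, it can serve as a base point, and a path with both ends in it has a class in $G$. A germ of diffeomorphism of $\Sigma$ tangent to the identity defines an element of $\G_1$.

\begin{prop}\label{return}
For a suitable sector there are $\alpha>0$, $\tau\in\G_\alpha$, $m\in\Z$ and a continuous family of leaf paths $\gamma_z$ in $\T^*(A_1)$ from $z$ to $\tau(z)$. These paths have class $c^m$ in $G$, and tend to $\E$ as $\re z\to\infty$. Moreover:
\begin{enumerate}
\item[(I)] if $\pi_1(W)\to G$ is not injective, $\gamma_z$ is the lift of $C_1^N$, where $N$ may be taken arbitrarily large;
\item[(II)] if $\pi_1(W)\to G$ is injective, then $m=1$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (I) the kernel contains an element of non-zero degree $N_0$ over $C_1$, since $c$ has infinite order. Let $N$ be a large multiple of $N_0$ such that the holonomy $\tau$ of $C_1^N$ is tangent to the identity. Every loop in $W$ of degree $N$ has its class in $\cc$, and the assertion follows.

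Consider case (II). The saddle-node $q$ is then convergent, since otherwise $A_1$ would be a chain with $G_{A_1}\cong\Z$. Let $Y$ be the union of the pieces from $C_1$ up to and including that of $q$. We identify $G_Y$ with $\Z^2$ by means of the winding numbers of $x$ and $y$ in the chart of $q$. Let $(n,j)$ be the class of $c$.

\medskip\noindent\textbf{Step 1: a path near the saddle-node.}
Put $\theta=\log y$. By \eqref{sn}, $d(\theta+t)=O(x)\,dt$ along the leaves. Start from $(x_0,1)$ with $\theta=0$, where $x_0$ is small and $|\arg(-t_0)|\le\pi/6$. Perform three moves in the leaf:
\begin{enumerate}[(a)]
\item move $\theta$ along a segment from $0$ to $t_0/2$;
\item let $x$ turn $n$ times around $0$ at constant modulus;
\item move $\theta$ along a segment to $2\pi ij$.
\end{enumerate}
As long as $|t_0|/4\le|t|\le2|t_0|$ and $\re\theta\le0$, the length covered in the $t$-plane is $O(|t_0|)$. Therefore
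$$\theta+t=t_0\big(1+O(x_0)\big).$$
This estimate shows in turn that the two conditions persist. During (a), $t$ goes almost straight from $t_0$ to about $t_0/2$. During (b) we have $\re\theta\le(-\sqrt3/2+1/2+o(1))|t_0|<0$. During (c), $t$ goes almost straight back to $t_0(1+O(x_0))$.

So the path ends at $(x_1,1)$ with $x_1=x_0(1+O(x_0))$. Closed up by the segment from $x_1$ to $x_0$, it has class $(n,j)$. The map $\tau_q\colon x_0\mapsto x_1$ is a holonomy map between transversals, so it is holomorphic.

\medskip\noindent\textbf{Step 2: transport to $\Sigma$.}
Consider a point of type (S) with $\lambda=-\mu<0$. Put $z_1=-\log x$ and $z_2=-\log y$, so that $dz_1=-dz_2/(\mu-xyb)$ along the leaves. Start from $(z_1,z_2)=(0,z)$, with $\re z$ large and $\im z$ bounded, and move $z_2$ linearly to $0$. Then $\re z_1$ increases at a rate comparable to the rate of decrease of $\re z_2$. So $|xy|\le e^{-\alpha'\re z}$ along the path, for some $\alpha'>0$. The final value of $z_1$ is therefore $z/\mu+O(e^{-\alpha\re z})$, for any $\alpha<\alpha'$.

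Compose such maps, or their inverses, with holonomies along fixed paths in the annuli of $Y$. We obtain a continuous family of leaf paths in $\T^*(Y)$ from $\Sigma$ to the transversal $\{y=1\}$ at $q$, and these paths tend to $\E$. In logarithmic coordinates, on any horizontal half-strip, they induce a map
$$\Theta(z)=\kappa z+\mathrm{const}+O(e^{-\alpha\re z}),\qquad\kappa>0,\ \alpha>0.$$
If $q\in D$ we simply take $\Sigma=\{y=1\}$.

Choose a thin half-strip that $\Theta$ sends into the sector of Step 1. Put $\tau=\Theta^{-1}\circ\tau_q\circ\Theta$, and let $\gamma_z$ be the corresponding composite path. Then $\tau\in\G_\alpha$ after decreasing $\alpha$. The connecting paths issued from the segment $[z,\tau(z)]$ give a free homotopy between the closed-up path $\gamma_z$ and the loop of Step 1. As $G_Y$ is abelian, $\gamma_z$ has class $(n,j)=c$.
\end{proof}

\subsection{Proof of Theorem \ref{compression}}
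In case (I), take $N$ so large that $a^N$ and $\beta a^N\beta^{-1}$ generate a free group of rank $2$. Put $\tau_1=\tau$ and $\tau_2=\phi^{-1}\circ\tau\circ\phi$. The map $\tau_1$ is realized by the paths $\gamma_z$. The map $\tau_2$ is realized by a lift of $\beta$, followed by $\gamma_{\phi(z)}$ and by a lift of $\beta^{-1}$. Since $c$ is central in the group of $\T^*(D^\circ)$, the paths of both families have class $c^m$.

Apply Lemma \ref{fixed} with $R$ so large that all the paths involved lie in $\B_r\setminus S$. Concatenate the paths corresponding to the letters of $w$, reversing them for inverse letters. This gives a loop $\gamma$ in a leaf $L$ of $\B_r\setminus S$. Both exponent sums of $w$ vanish, so $\gamma$ is trivial in $G$.

After cancelling backtracks and moving the base point, we may assume that $w$ is cyclically reduced. It is then a product of non-zero powers of the two letters, taken alternately, and both letters occur. Suppose, for a contradiction, that $\gamma$ is null-homotopic in $L$.

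In case (I), $\gamma$ lies in $\T(D^\circ)$. Its projection is a non-trivial reduced word in $a^N$ and $\beta a^N\beta^{-1}$. This contradicts Lemma \ref{proj}.

In case (II), $\gamma$ is a cyclic product of paths with ends in $W$, which lie alternately on the two sides of $W$. Those on one side realize powers $\tau^n$ with $n\ne0$. Those on the other side are lifts of $\beta^{\pm1}$. In the universal cover of $L$, the curves lying over $L\cap W$ have a tree as dual graph. The loop $\gamma$ defines a closed walk in this tree, and such a walk must backtrack. So one of the factors of $\gamma$ is homotopic in $L$, with fixed ends, to a lift $\gamma'$ of some power $C_1^l$.

If this factor is a lift of $\beta^{\pm1}$, Lemma \ref{proj} gives $\beta\in\langle a\rangle$ in $\Pi$, which is false. If it realizes $\tau^n$, then $\gamma'$ has class $c^n$ in $G$. As $\pi_1(W)$ injects into $G$, this forces $l=0$. Then $\gamma'$ is constant and $c^n=1$, which is false as well. \qed

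\section{The dicritical case}\label{s:dic}

\subsection{Statement}
Let $\F_\omega$ be dicritical. Let $E$ be the minimal sequence of blow-ups after which the singular points are reduced, and the non-invariant, or \textbf{dicritical}, components of $\E$ are pairwise disjoint and everywhere transverse to $\F$. A separatrix is \textbf{isolated} if its strict transform meets no dicritical component.

Let $S$ be a non-empty finite union of separatrices that is \textbf{appropriate}, following \cite{MMS}. This means that $S$ contains all the isolated separatrices, and that its strict transform meets each dicritical component that meets exactly one other component of $\E$. Put $\D=E^{-1}(S)$.

The valence of an invariant component now counts its singular points together with its crossings with dicritical components. Only invariant components are called branching. The strong side of a saddle-node is taken in $\D$ with the dicritical components removed.

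\begin{teo}
With these conventions, the Main Theorem holds for $\F_\omega$ and $S$.
\end{teo}

\subsection{Proof}
At a crossing with a dicritical component $D'$, take a chart in which $D'=\{x=0\}$ and $\F$ is given by $dy=0$. The unit bidisc defines a new kind of piece, which we call a \textbf{dicritical end}. Over $D'^\circ$ we use the leaves themselves as the fibration. The wall $\{|y|=1\}$ is then invariant.

The leaves in the blocks of the dicritical components and of the non-isolated separatrices are punctured discs. A loop in such a disc is a power of a meridian, so it is trivial in $G$ only if it is null-homotopic in the disc. Every other leaf path in $\T^*(\D)$ stays in the blocks of a single connected component $\D_0$ of the invariant part of $\D$, including its dicritical ends. It is therefore enough to work with one $\D_0$ that contains a component of $\E$.

Camacho's theorem \cite{C} says that a connected invariant compact curve with normal crossings, whose dual graph is a tree and whose intersection form is negative definite, is met by a separatrix not contained in it. So $\D_0$ contains an isolated separatrix, which we take as the root. We keep the halves of the whole divisor $\D$ and their groups, but consider only the leaf paths in the blocks of $\D_0$. We treat each dicritical end of $\D_0$ as the last piece of an open chain. The proofs above use only the following four facts about such last pieces.

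\begin{enumerate}[(a)]
\item \emph{It retracts onto its cut circle $\{|x|=1\}$.} For (R1), move $x$ radially with $y$ fixed. For (R2), the leaves are punctured discs as above.
\item \emph{Its wall injects into $G$.} By Lemma \ref{groups}, whose proof for halves containing a separatrix is purely topological, it suffices to find a branch of $S$ in the half beyond this wall. If $D'$ meets only one other component of $\E$, this holds because $S$ is appropriate. Otherwise $D'$ meets another component of the invariant part containing a curve of $\E$, and Camacho's theorem gives an isolated separatrix there.
\item \emph{A disc as in Lemma \ref{disc} does not visit it.} Otherwise $\log|x|$ would have an interior minimum on a compact part of a leaf $\{y=\mathrm{const}\}$.
\item \emph{It does not disturb the index computations.} In Lemma \ref{strong}, the index found at the second point of each component is non-zero, so this point is singular and is not a dicritical end. Lemma \ref{minus1} is needed only for the components of a dead branch. These meet no dicritical component, so a $(-1)$-curve among them would still come from a non-reduced singular point.
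\end{enumerate}

With (a)--(d), the arguments of Sections \ref{s:div} to \ref{s:comp} apply to each $\D_0$. If (1) holds, they show that small leaf loops that are trivial in $G$ are null-homotopic in their leaves. If (1) fails in some $\D_0$, they produce a compressible leaf in every small ball. Lemma \ref{max} concludes the proof as in Section \ref{s:red}. \qed

\end{document}
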